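# Strictly ergodic subshifts of every complexity, and simple algebras of every growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complexity function of every subshift is asymptotically equivalent to that of a strictly ergodic subshift. We also prove that every superlinear growth function of an algebra is asymptotically equivalent to that of a simple algebra, over any field. This establishes the part of a conjecture of Alahmadi, Alsulami, Jain and Zelmanov that concerns primitive algebras, when the equivalence allows a constant factor. For the finer equivalence with no constant factor, we disprove the conjecture by means of an inequality valid in all infinite-dimensional prime algebras.

## 1. Introduction

For a subshift $X$, let $p_X(n)$ be the number of its factors of length $n$. We use the same notation for finite and infinite words. A subshift is *strictly ergodic* if it is minimal and uniquely ergodic. For an associative algebra $A$ over a field $\Bbbk$, generated by a finite-dimensional subspace $V$, let $\gamma_A(n)=\dim(\Bbbk+V+\dots+V^n)$.

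Two equivalence relations on non-decreasing functions are in use.

* $f\sim g$ if, for some $C$ and all large $n$, $f(n)\le Cg(Cn)$ and $g(n)\le Cf(Cn)$. This is the convention of [GMZ1, GMZ2, GLMZ].
* $f\approx g$ if, for some $C$ and all large $n$, $f(n)\le g(Cn)$ and $g(n)\le f(Cn)$. This is the convention of [BZ, Gre].

Call $f:\mathbb N\to[1,\infty)$ *admissible* if it is non-decreasing, $f(2n)\le f(n)^2$, and $f(n)\ge cn$ for some $c>0$. By the Morse–Hedlund theorem, every unbounded complexity function is admissible.

### Previous results

*Subshifts.* Grillenberger [Gri] constructed strictly ergodic subshifts of prescribed entropy. Greenfeld, Moreira and Zelmanov realized every admissible $f$, up to $\sim$, by a recurrent word [GMZ1]. For minimal subshifts [GMZ1] and strictly ergodic ones [GMZ2], they obtained complexity between $f(n)$ and $nf(n)$.

The best result so far is due to Greenfeld, Leemann, Moreira and Zelmanov [GLMZ, Theorem 1.8]. It gives strictly ergodic, cube-free subshifts with $p_X\sim nh(n)$, where $h$ is itself non-decreasing, unbounded and submultiplicative.

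*Algebras.* Bell and Zelmanov [BZ] characterized the growth functions of arbitrary finitely generated algebras. In 2017, Alahmadi, Alsulami, Jain and Zelmanov made the following conjecture ([AAJZ]; we follow the statement in [Gre, Conjecture 1.5]).

> Apart from functions of at most linear growth, the growth functions of finitely generated algebras, of primitive ones, and of nil ones coincide up to equivalence.

Greenfeld proved the primitive case up to a factor $n^2$ [Gre, Proposition 1.6]. He showed that it fails for $\approx$ if the primitive algebra is required to be graded with finite-dimensional components [Gre, Theorem 1.7], and left the ungraded case open. Simple algebras of growth $\sim n^2h(n)$, for $h$ non-decreasing and submultiplicative, are constructed in [GLMZ, Corollary 1.9].

### New results

**Theorem A.** *For every admissible $f$ there is a strictly ergodic subshift $X$ with $p_X\sim f$.*

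Bounded functions are realized by a fixed point. So strictly ergodic subshifts have exactly the same complexity functions, up to $\sim$, as arbitrary subshifts.

**Theorem B.** *Let $\Bbbk$ be a field. Let $F:\mathbb N\to[1,\infty)$ be non-decreasing, with $F(2n)\le F(n)^2$ and $F(n)\ge cn^2$ for some $c>0$. Then there is a finitely generated simple unital $\Bbbk$-algebra $A$ with $\gamma_A\sim F$.*

By Bergman's gap theorem [KL, Theorem 2.5], a growth function that is not $O(n)$ is at least quadratic, so it satisfies these hypotheses. Simple unital algebras are primitive. Hence **the primitive part of the conjecture is true for $\sim$**.

**Theorem C.**

1. *Every finitely generated infinite-dimensional prime algebra satisfies, for every generating subspace and every $n\ge1$,*
$$\gamma_A(n)\le 2\big(\gamma_A(4n)-\gamma_A(n)\big)^3 .$$
2. *For every subexponential function $h$ there is a two-generated monomial algebra $B$, with $\gamma_B(n)\ge h(n)$ for large $n$, such that $\gamma_B\not\approx\gamma_A$ for every finitely generated prime algebra $A$.*

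Primitive algebras are prime. Hence **the conjecture is false for $\approx$**, even for arbitrarily fast subexponential functions. We do not address which functions are growth functions of nil algebras.

To compare with [GLMZ], note that every non-decreasing $f$ between $4n$ and $4n^2$ is admissible. If $f$ touches both bounds infinitely often, then $f\not\sim nh(n)$ and $f^2\not\sim n^2h(n)$ for every non-decreasing $h$.

Also, Theorem B does not follow from Theorem A through the usual algebra of a subshift [Nek]. That algebra has growth $np_X(n)$. A function that is constant on intervals $[n,Kn]$ with $n$ and $K$ arbitrarily large is not equivalent to one of this form.

### Method

The key idea comes from Špitalský's paper on local correlation entropy [Š, §6]. He modifies Grillenberger's construction by beginning each new word with a long power of one distinguished earlier word. The subshift then imitates a periodic orbit over long stretches, while remaining strictly ergodic.

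We use such powers in place of the runs of zeros in [BZ, GMZ1], which are incompatible with minimality. On these periodic backgrounds we write one finite *gadget* for each relevant scale.

The counting of sparse words follows [BZ]. De Bruijn words are used for a different purpose in [GLMZ]. The algebra in §5 is obtained by adjoining two operators to the algebra of a subshift from [Nek]. Section 6 is independent of the rest.

## 2. Scales

Fix an admissible $f$. For Theorem B take $f=\sqrt F$. Replacing $f(n)$ by $f(Cn)$, we assume $f(n)\ge2n$. Call the powers of two *dyadic*. By monotonicity, it suffices to compare functions at large dyadic arguments.

The sequence $f(n)^{1/n}$ is non-increasing along dyadic $n$. If its limit exceeds $1$, then $f\sim f^2\sim 2^n$. Theorem A then follows from the existence of strictly ergodic subshifts of positive entropy [Gri, Š]. For Theorem B take the Leavitt algebra $L_\Bbbk(1,2)$, which is finitely generated and simple [Lea] and contains a free algebra of rank two. From now on we assume that the limit is $1$.

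For dyadic $n$, let $g(n)$ be the least dyadic $g$ with $(2g)^{n/g}\le f(n)$. Then:

* $g(n)\le n$, because $f(n)\ge 2n$;
* $g(2n)\ge g(n)$, because $f(2n)\le f(n)^2$;
* $g(n)\to\infty$, because $f(n)^{1/n}\to1$.

When $g=g(n)\ge2$, minimality gives
$$(2g)^{n/g}\le f(n)<g^{2n/g}. \tag{1}$$

Let $n_1=1$, let $n_{j+1}$ be the least dyadic $n$ with $f(n)\ge2f(n_j)$, and put $\mathcal S=\{n_1,n_2,\dots\}$. For dyadic $m$,
$$\sum_{n\in\mathcal S,\ n\le m}f(n)\le2f(m),\qquad f(m)<2f\big(\max(\mathcal S\cap[1,m])\big). \tag{2}$$
By the second inequality, lower bounds need only be proved at large $n\in\mathcal S$.

## 3. Padding with powers

A word is *primitive* if it is not a proper power. The $|u|$ rotations of a primitive word $u$ are distinct and primitive. In particular, $u$ occurs in a power of $u$ only at multiples of $|u|$.

We construct words $u_i,v_i$ of common length $\ell_i$, starting from
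$$u_0=0,\quad v_0=1,\quad u_1=01,\quad v_1=10.$$
Suppose that the words with indices $i$ and $i+1$ are known. Put
$$\mathcal S_i=\{n\in\mathcal S:\ 64\ell_i^2\le g(n)<64\ell_{i+1}^2\},$$
a finite set. For each $n\in\mathcal S_i$ we choose a *gadget* $D_n$ of *level* $i$, which is a concatenation of copies of $u_i$ and $v_i$. The choice is made in §4 for Theorem A and in §5 for Theorem B.

Let $G_i$ be the concatenation of these gadgets in increasing order of $n$, followed by a power of $u_i$. Choose that power so that
$$|G_i|>\ell_{i+1}\quad\text{and}\quad \ell_{i+1}\nmid|G_i|. \tag{3}$$
This is possible because $0<\ell_i<\ell_{i+1}$. With $R_i=2^{i+4}|G_i|$, define
$$u_{i+2}=u_{i+1}^{R_i}\,G_i\,u_{i+1}^{R_i},\qquad v_{i+2}=u_{i+1}^{R_i+1}\,G_i\,u_{i+1}^{R_i-1}. \tag{4}$$

The numbers $\varepsilon_i=|G_i|/\ell_{i+2}$ satisfy $\sum_i\varepsilon_i\le1/16$. The sets $\mathcal S_i$ cover all but finitely many elements of $\mathcal S$.

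For $i\ge1$, the word $u_{i+1}$ begins and ends with $u_iu_i$. So there is a unique $\tau\in\{0,1\}^{\mathbb Z}$ with
$$\tau[-\ell_i,0)=\tau[0,\ell_i)=u_i\qquad(i\ge1).$$
Its factors are exactly the factors of the words $u_i$. Let $X$ be its orbit closure.

**Lemma 1.** *Each $u_i$ is primitive, and $v_i\ne u_i$.*

*Proof.* This is clear for $i=0,1$. Suppose that $u=u_{i+1}$ is primitive and $u_{i+2}$ is not. Then the rotation $u^{2R_i}G_i$ of $u_{i+2}$ equals $w^k$ with $k\ge2$.

The prefix $u^{2R_i}$ has periods $|u|$ and $|w|$, and its length is at least $|u|+|w|$. By the Fine–Wilf theorem it has period $\gcd(|u|,|w|)$. Since $u$ is primitive, $|u|$ divides $|w|$, and hence divides $|G_i|$. This contradicts (3).

Finally, $v_{i+2}$ is a nontrivial rotation of the primitive word $u_{i+2}$. ∎

**Lemma 2.** *$X$ is strictly ergodic.*

*Proof.* Fix $i\ge1$. By induction, all $u_j,v_j$ with $j>i$, and hence $\tau$, are concatenations of $u_{i+1},v_{i+1},u_{i+2},v_{i+2}$. In each of these four words, disjoint copies of $u_i$ cover all but a proportion at most $\varepsilon_{i-1}+\varepsilon_i$ of the positions. So $u_i$ occurs in $\tau$ with bounded gaps, and $X$ is minimal.

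For any word $w$, the frequency of $w$ in every sufficiently long factor of $\tau$ differs from its frequency in $u_i$ by at most $2(\varepsilon_{i-1}+\varepsilon_i)+|w|/\ell_i$. This bound tends to $0$. So frequencies converge uniformly, and $X$ is uniquely ergodic. ∎

**Lemma 3.** *If $i\ge1$ and $\ell_i\le m<\ell_{i+1}$, then*
$$p_\tau(m)\le12m+p_{G_{i-1}}(m)+p_{G_i}(m).$$
*This holds for any words, over any alphabet, that satisfy (3) and (4), provided that $G_j$ is a concatenation of $u_j,v_j$ for every $j>i$.*

*Proof.* By induction, all $u_j,v_j$ with $j>i$ are concatenations of $u_{i+1},v_{i+1},G_i$. These three words are longer than $m$, so at most $9m$ factors of length $m$ straddle a junction between two of them.

Every other factor occurs in $G_i$ or in the bi-infinite word $\cdots u_iu_iG_{i-1}u_iu_i\cdots$. In the latter word, a factor lies in $G_{i-1}$, or straddles an end of $G_{i-1}$ (at most $2m$ factors), or lies in a power of $u_i$ (at most $\ell_i\le m$ factors). ∎

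Both kinds of gadget use the following parameters. For $n\in\mathcal S_i$ write
$$u=u_i,\quad v=v_i,\quad \ell=\ell_i,\quad g=g(n),\quad b=\lceil g/\ell\rceil,\quad t=4n/g.$$
Since $64\ell^2\le g\le n$, we have $b\ge\sqrt g$. Together with (1), this gives
$$b\ge64,\qquad g\le b\ell\le2g,\qquad b^t>f(n). \tag{5}$$

## 4. Proof of Theorem A

**The gadget.** Take a de Bruijn word $d_1d_2\cdots d_{b^t+t-1}$ over $\{0,\dots,b-1\}$. Its factors of length $t$ at different positions are distinct.

Encode a digit $d$ by $c(d)=u^{b+d}v$. Each codeword has length in $(g,4g]$, so the encoded word has length greater than $gb^t>64f(n)$. Let $D_n$ be the shortest word $c(d_1)\cdots c(d_s)$ of length at least $f(n)+24n$. Then
$$|D_n|\le f(n)+28n\le15f(n).$$
We call the displayed copies of $u$ and $v$ *blocks*.

**Lower bound.** We show that windows of length $24n$ at different positions of $D_n$ carry different words. Suppose that two windows carry the same word.

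The first $b\ell$ letters of each window meet at most one $v$-block. Cut these letters into $b$ pieces of length $\ell$. At most four pieces meet a $v$-block in one window or the other. So some piece lies in a run of $u$-blocks in both windows. Since $u$ is primitive, the two starting positions are congruent modulo $\ell$. Since $u\ne v$, the complete $v$-blocks occupy the same relative positions in both windows.

As $24n\ge4g(t+2)$, each window contains at least $t+1$ complete $v$-blocks. The gaps between the first $t+1$ of them spell $t$ consecutive digits, and these determine their location in the de Bruijn word. Hence the two windows are at the same position.

Thus $p_X(24n)\ge f(n)$ for all large $n\in\mathcal S$.

**Upper bound.** Let $m$ be large and dyadic, let $\ell_i\le m<\ell_{i+1}$, and let $j\in\{i-1,i\}$. The gadgets $D_n$ in $G_j$ with $n\le m$ form a prefix of $G_j$. By (2), its length is at most $30f(m)$.

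In the rest of $G_j$, the starting points of the $v_j$-blocks are at least $g:=g(2m)$ apart. Consider a window of length $m$ in this part. If it meets no $v_j$-block, it carries one of at most $\ell_j\le m$ words.

Otherwise its content is determined by the relative starting points of the $v_j$-blocks that it meets. These lie in a fixed interval of length $2m$. Cut that interval into $2m/g$ intervals of length $g$, each of which contains at most one starting point. By (1), there are at most $(g+1)^{2m/g}\le f(2m)$ possibilities.

Hence $p_{G_j}(m)\le30f(m)+m+f(2m)$, and Lemma 3 gives $p_X(m)=O(f(2m))$. With Lemma 2, this proves Theorem A. ∎

## 5. Proof of Theorem B

Recall that $f=\sqrt F$. We now take every $D_n$ to be a power of $u_i$, so the words $v_i$ are not used. The information is carried instead by *arrows*. An arrow goes from one position of a word (its *tail*) to another (its *head*), and has colour $y$ or $z$.

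The words $u_0,u_1$ have no arrows. A concatenation keeps the arrows of its parts. Each gadget also receives new arrows, called its *own* arrows.

### 5.1. The gadget and the algebra

Let $n\in\mathcal S_i$, with the parameters of (5). Put
$$M=\lceil f(n)/(b\ell)\rceil\le b^t,\qquad L=3b(M+1)+\lceil50n/\ell\rceil,\qquad D_n=u^{2L}.$$
Then $|D_n|\le6f(n)+126n\le70f(n)$. Number the copies of $u$ by $-L\le x<L$, and call the first position of copy $x$ *site $x$*.

The own arrows of $D_n$ are as follows.

* There is one $z$-arrow, from site $-3b$ to site $3b$.
* Let $s\ge1$, $0\le d<b$ and $s'=b(s-1)+2+d\le M$. There is a $y$-arrow from site $3bs+b+d$ to site $3bs'$, and a $y$-arrow from site $-3bs'$ to site $-(3bs+b+d)$.

The rule $s\to s'$ makes $\{1,\dots,M\}$ a $b$-ary tree with root $1$ and depth at most $t$. So the positive sites carry an outgoing tree, and the negative sites carry its mirror image with the arrows reversed. By construction:

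**(P1)** Among the own arrows of $D_n$, every head is at distance at least $b\ell\ge g(n)$ from every tail. All their endpoints are at distance at least $50n$ from both ends of $D_n$.

By induction, the first position of $u_i$ is not an endpoint of an arrow of $u_i$. It follows that every position is an endpoint of at most one arrow.

The arrows pass to the limit word $\tau$. The copies of $u_j$, $G_j$ and $D_n$ in $\tau$ obtained by expanding the recursive definitions are called *standard*. Any two standard copies are nested or disjoint. We need two more facts.

**(P2)** Standard copies of the same $u_j$ are disjoint. Each standard $G_j$ lies in the middle third of its own standard $u_{j+2}$.

**(P3)** An arrow that does not belong to a given standard $u_j$ can have an endpoint in it only at its first position. An arrow that does not belong to a given standard $D_n$ has no endpoint in it.

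Property (P2) is immediate from (4). For (P3), recall that the endpoints of an arrow are first positions of the copies of $u_i$ that make up its gadget. If a standard $u_j$ contains such an endpoint but the arrow does not belong to it, then it lies inside one of those copies. This proves the first assertion. The second follows, since a gadget of level $j$ lies in a standard $u_{j+2}$, away from its first position.

On the vector space with basis $(e_q)_{q\in\mathbb Z}$, define the following operators:

* $Te_q=e_{q+1}$;
* for $a\in\{0,1\}$, $\pi_ae_q=e_q$ if $\tau_q=a$, and $\pi_ae_q=0$ otherwise;
* $ye_q=e_{q'}$ if there is a $y$-arrow from $q$ to $q'$, and $ye_q=0$ if $q$ is the tail of no $y$-arrow;
* $z$ is defined in the same way from the $z$-arrows.

Let $A$ be the algebra generated by $V=\operatorname{span}(1,T,T^{-1},\pi_0,\pi_1,y,z)$. Every monomial acts as a partial injection of the basis. For a word $w$, let $P_w$ be the projection onto the positions at which an occurrence of $w$ in $\tau$ starts. It is a monomial of length at most $3|w|$.

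### 5.2. Simplicity

Let $0\ne a\in A$, and choose $q_0$ with $ae_{q_0}=\sum_hc_he_{q_0+h}\ne0$. Write $a$ as a linear combination of monomials. Applying these monomials to $e_{q_0}$ visits finitely many positions, all in $[-\ell_j,\ell_j)$ for some $j\ge1$.

By (P3), this window is reproduced exactly, including all arrows that touch it, by the second and third copies of $u_j$ in any standard $u_{j+1}$.

Put $w=u_{j+1}$ and $K=|G_j|+2$. The word $w^{2K+1}$ occurs in $u_{j+2}$. By Lemma 2 it occurs in $\tau$ with bounded gaps. We claim that in each occurrence the middle $w$ is standard.

Indeed, $\tau$ is a concatenation of standard copies of $w$ and $G_j$, with a copy of $w$ on both sides of each $G_j$. If the middle $w$ met a standard $G_j$, both neighbours of that $G_j$ would lie inside the occurrence of $w^{2K+1}$. Primitivity would then force $|w|$ to divide $|G_j|$, contrary to (3). So the middle $w$ lies in a run of standard copies of $w$, and by primitivity it is one of them.

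Consequently, for a suitable $r$, the operator $P=T^rP_{w^{2K+1}}T^{-r}\in A$ projects onto a set $Y\subset\mathbb Z$ with these properties:

* $Y$ has bounded gaps;
* distinct points of $Y$ are at least $\ell_{j+1}>4\ell_j$ apart;
* $ae_q=\sum_{|h|<2\ell_j}c_he_{q+h}$ for every $q\in Y$.

Choose $h$ with $c_h\ne0$. Then $PT^{-h}aP=c_hP$, so the ideal generated by $a$ contains every $T^kPT^{-k}$. Since $Y$ has bounded gaps, $\prod_{k=0}^{N}(1-T^kPT^{-k})=0$ for some $N$. Hence the ideal contains $1$, and $A$ is simple.

### 5.3. Lower bound

Fix a standard $D_n$. Put $Q=T^\ell$ and $I=[3b,3b(M+1))\cap\mathbb Z$.

For $x\in I$, follow the tree from its root to the node $\lfloor x/(3b)\rfloor$, and then move right. This gives a monomial $\alpha_x$ in $Q$ and $y$ that takes site $3b$ to site $x$. Its length in the generators is at most
$$t(1+2b\ell)+3b\ell\le23n.$$
By symmetry, a monomial $\beta_x$ in $Q$ and $y$ of the same length takes site $-x$ to site $-3b$.

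For $x,x'\in I$ and $0\le a,a'<\ell$, consider
$$E=T^a\,\alpha_x\,z\,\beta_{x'}\,P_u\,T^{-a'}\in V^{50n}.$$
It takes the position $q=(\text{site }{-x'})+a'$ to $(\text{site }x)+a$. Let $\Omega$ be the set of all positions $q$ of this form.

Suppose that $\tilde q\in\Omega$ and $Ee_{\tilde q}\ne0$. By primitivity of $u$, the position $\tilde q-a'$ is a site. Starting there, $\beta_{x'}$ visits only sites of our gadget, by (P1) and (P3). The only such site that is the tail of a $z$-arrow is site $-3b$. Since $\beta_{x'}$ is a partial injection, $\tilde q=q$.

Thus the operators $E$, restricted to the span of $\{e_q:q\in\Omega\}$, are distinct matrix units. For all large $n\in\mathcal S$ we obtain
$$\gamma_A(50n)\ge(3bM\ell)^2\ge f(n)^2.$$

### 5.4. Upper bound

Fix a large dyadic $m$. Call $D_n$ and its own arrows *small* if $n<8m$, and *large* otherwise. Split $y=y'+y''$ and $z=z'+z''$ into their small and large parts. (These operators need not lie in $A$.) Then $V^m$ lies in the span of the monomials of length at most $m$ in
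$$T^{\pm1},\ \pi_0,\ \pi_1,\ y',\ z',\ y'',\ z''.$$
Call such a monomial *small* if it contains neither $y''$ nor $z''$.

Enlarge the alphabet so that each position also records whether it is the tail or the head of a small arrow, and if so the colour and displacement of that arrow. This turns $u_j,G_j,\tau$ into words $u_j',G_j',\tau'$ that satisfy the same recursion.

The small gadgets of level $j$ form a prefix of $G_j$, say of length $H_j$. After this prefix, $G_j'$ is a power of $u_j'$. By (2),
$$H:=\sum_jH_j\le140f(8m).$$

**Small monomials.** By (P2), an interval of $r$ positions meets at most $r/\ell_{j+2}+2$ standard copies of $G_j$. So at most
$$\sum_j(r/\ell_{j+2}+2)H_j\le r/2+2H$$
of its positions lie in standard small gadgets.

If $q$ lies in no standard small gadget, then a small monomial can cross the edge $\{q,q+1\}$ only by a step $T^{\pm1}$. Moving a distance $r$ therefore takes at least $r/2-2H$ steps. Hence a small monomial of length at most $m$, applied to $e_q$, stays within distance $\rho=2m+4H$ of $q$. Its action on $e_q$ is determined by $\tau'[q-\rho,q+\rho]$.

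Put $r=2\rho+1$, and let $\ell_i\le r<\ell_{i+1}$. Every gadget of level $j>i$ is large, because $n\ge64\ell_j^2>8m$. So $G_j'$ is a power of $u_j'$ for $j>i$, and Lemma 3 applies to $\tau'$. For $j\le i$ we have $p_{G_j'}(r)\le H+r$. Therefore
$$p_{\tau'}(r)\le14r+2H\le15r.$$

Each small monomial is a sum of operators $T^h\Pi_W$. Here $|h|\le\rho$, and $\Pi_W$ projects onto the positions $q$ with $\tau'[q-\rho,q+\rho]=W$. So the small monomials span a space of dimension at most $15r^2=O(f(8m)^2)$.

**The other monomials.** Now define $i$ by $\ell_i\le2m<\ell_{i+1}$. A large gadget is longer than $u_i$, so its level $j$ is at least $i-1$. Give its own arrows the *class*
$$\kappa=\min(j,i+1)\in\{i-1,i,i+1\}.$$
Split $y''$ and $z''$ according to class, and let $\Lambda$ be the resulting family of six operators.

Let $q$ be an endpoint of a large arrow of class $\kappa$. By (P1) and (P3), $\tau'[q-2m,q+2m]$ equals the window $[-2m,2m]$ of the periodic word $(u_\kappa')^{\mathbb Z}$ that has a copy starting at $0$. For levels $j>i+1$, this uses the fact that $u_j'$ begins and ends with $u_{i+1}'$.

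In that periodic word, no standard $u_{j+2}$ straddles the origin. By (P2), each of the intervals $[0,r)$ and $[-r,0)$ therefore meets at most $3r/\ell_{j+2}$ standard copies of $G_j$, for every $r\ge1$. So at most $3r/16$ of its positions lie in gadgets. As above, a path of $s$ steps that uses no large arrow, and starts or ends at $0$, stays within distance $2s$ of $0$.

Let $\mu$ be a small monomial of length $s\le m$, and let $\lambda\in\Lambda$. It follows that $\mu$ acts in the same way at all heads of $\lambda$. Likewise, the partial inverse of $\mu$ acts in the same way at all tails of $\lambda$. Hence
$$\mu\lambda\in\{0\}\cup\{T^h\lambda:|h|\le2s\},\qquad \lambda\mu\in\{0\}\cup\{\lambda T^h:|h|\le2s\}.$$
So the monomials that are not small lie in the span of the products
$$T^{h_0}\lambda_1T^{h_1}\cdots\lambda_kT^{h_k},\qquad k\ge1,\quad\lambda_\nu\in\Lambda,\quad\sum_\nu|h_\nu|\le2m. \tag{6}$$

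Put $g=g(8m)$. Every head of a large arrow is at distance at least $g$ from every tail of a large arrow. For own arrows of the same standard gadget this is (P1). Given two different standard gadgets, one of them does not contain the other, and (P1) and (P3) apply to that one.

So in a nonzero product (6) we have $|h_\nu|\ge g$ for $0<\nu<k$. The numbers
$$\sigma_\nu=|h_0|+\dots+|h_{\nu-1}|\qquad(1\le\nu\le k)$$
therefore lie in $[0,4m)$ and are at least $g$ apart. Label $\sigma_\nu$ with $\lambda_\nu$ and the sign of $h_{\nu-1}$, which gives at most $12$ labels. The labelled set and $h_k$ determine the product. So the number of nonzero products is at most
$$(4m+1)(12g+1)^{\lceil4m/g\rceil}.$$

Since $m$ is large, $12g+1\le(2g)^2$. If $g\le4m$, the second factor is thus at most $(2g)^{8m/g}\le f(8m)$. Otherwise $g=8m$, and it equals $12g+1\le7f(8m)$. In both cases the count is $O(f(8m)^2)$.

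Altogether, $\gamma_A(m)=O(F(8m))$. With §5.2 and §5.3, this proves Theorem B. ∎

## 6. Proof of Theorem C

### 6.1. The inequality

Adjoining a unit to a prime algebra that has none preserves primeness and the growth function. So assume $1\in V$, and write $\gamma(n)=\dim V^n$.

A nonzero one-sided ideal of a prime algebra is a faithful module. Since $A$ is infinite-dimensional, it has no nonzero finite-dimensional one-sided ideals.

Put
$$J=V^{2n},\qquad J^+=V^{2n+1},\qquad s=\dim J^+/J,\qquad\Delta=\gamma(3n+1)-\gamma(n).$$
Then $1\le s\le\Delta$. We prove that $\dim J\le2\Delta^3$, which implies part 1.

**Step 1: there is $b\ne0$ in $A$ with $\dim Jb\le\Delta^2$.**

Let $N=\{a\in A:aJ^+\subseteq J\}$. This is a subspace of $J$ that is closed under multiplication.

If $e\in N$ is idempotent, then $eJ^+=e(eJ^+)\subseteq eJ$. So $eJ$ is a finite-dimensional right ideal, and $e=0$. A finite-dimensional algebra without nonzero idempotents is nilpotent. Hence $Nb=0$ for some $b\ne0$: take $b$ in the last nonzero power of $N$, or $b=1$ if $N=0$.

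Write $J^+=V^n\oplus U$. Since $V^nV^n=J$, the space $N$ contains the kernel of the multiplication map $V^n\to\operatorname{Hom}(U,V^{3n+1}/J)$. As $\dim U\le\Delta$, we get
$$\dim Jb\le\dim J/N\le\big(\gamma(2n)-\gamma(n)\big)+\Delta\big(\gamma(3n+1)-\gamma(2n)\big)\le\Delta^2.$$

**Step 2: cutting $J$ by annihilators.**

For a finite-dimensional subspace $W\subseteq A$, put $\partial W=\dim VW-\dim W$. If $W\ne0$, then $W$ is not a left ideal, so $\partial W\ge1$.

Let $c\in A$ and $W'=\{w\in W:wc=0\}$. The kernel of the surjection $VW\to VWc$ contains $VW'$. Therefore
$$\partial W\ge\partial W'+\partial(Wc). \tag{7}$$

Set $K_0=J$. Given $K_t$, choose if possible an element $c_t\in A$ with
$$0<\dim K_tc_t\le\Delta^2+ts,$$
and put $K_{t+1}=\{a\in K_t:ac_t=0\}$. We have $\partial K_0=s$, and by (7) each step lowers $\partial$ by at least $1$. So the process stops at some $K=K_r$ with $r\le s$. Then
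$$\dim J/K\le\sum_{t<r}(\Delta^2+ts)\le2\Delta^3, \tag{8}$$
and, because the process has stopped,
$$\dim Kc\le\Delta^2+rs\ \Longrightarrow\ Kc=0\qquad(c\in A). \tag{9}$$

**Step 3: $\dim KV/K\le s$.**

Let $K_t^+=\{a\in J^+:ac_0=\dots=ac_{t-1}=0\}$. Then $K_t=K_t^+\cap J$ has codimension at most $s$ in $K_t^+$.

We show by induction that $KV\subseteq K_t^+$ for all $t\le r$. This is clear for $t=0$. If it holds for some $t<r$, then for every $v\in V$,
$$\dim Kvc_t\le\dim K_t^+c_t\le\Delta^2+ts+s\le\Delta^2+rs.$$
By (9), $Kvc_t=0$, so $KV\subseteq K_{t+1}^+$. The case $t=r$ proves Step 3.

**Step 4: $K=0$.**

Suppose that $Kc=0$ and $v\in V$. Step 3 gives $\dim Kvc\le s\le\Delta^2$, so $Kvc=0$ by (9). Thus $\{c:Kc=0\}$ is a left ideal. It contains $b$, by Step 1 and (9).

So $KAb=0$, and primeness gives $K=0$. Now (8) reads $\dim J\le2\Delta^3$. ∎

### 6.2. The counterexample

Call a binary word *$g$-sparse* if any two of its $1$'s are at distance at least $g$. The number of $g$-sparse words of length $n$ lies between $2^{n/g}$ and $(g+1)^{n/g+1}$.

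Choose positive integers $g_1<g_2<\cdots$ with
$$\frac{3j\log_2(g_{j+1}+1)}{g_{j+1}}<\frac1{g_j}.$$
Then choose $N_1<N_2<\cdots$ so large that $h(n)\le2^{n/g_{j+1}}$ for all $n\ge N_j$, and
$$2\Big(jN_j\,(g_{j+1}+1)^{jN_j/g_{j+1}+1}\Big)^3<2^{N_j/g_j}. \tag{10}$$

Let $\mathcal L$ consist of the words that, for some $j$, are $g_j$-sparse and have length at most $N_j$. This language is closed under taking factors. Let $B$ be the monomial algebra with basis $\mathcal L$. Then $\gamma_B(n)$ counts the words of $\mathcal L$ of length at most $n$.

For $N_j<n\le N_{j+1}$ we have $\gamma_B(n)\ge2^{n/g_{j+1}}\ge h(n)$. Also, $\gamma_B(N_j)\ge2^{N_j/g_j}$, while every word of $\mathcal L$ longer than $N_j$ is $g_{j+1}$-sparse. So (10) gives
$$2\big(\gamma_B(jN_j)-\gamma_B(N_j)\big)^3<\gamma_B(N_j)\qquad\text{for all }j. \tag{11}$$

Suppose that $\gamma_B\approx\gamma_A$, with integer constant $C$, for a finitely generated prime algebra $A$. Then $A$ is infinite-dimensional. By part 1, for all large $n$,
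$$\gamma_B(n)\le\gamma_A(Cn)\le2\big(\gamma_A(4Cn)-\gamma_A(Cn)\big)^3\le2\big(\gamma_B(4C^2n)-\gamma_B(n)\big)^3.$$
For $n=N_j$ with $j$ large, this contradicts (11). ∎
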